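\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Colouring branches and a question of Williams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of three theorems of Golshani and
Shelah. The first two say that $\Add(\aleph_1,1)$ is, up to equivalence, the
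only $\aleph_1$-closed forcing notion of size continuum, both when
$\cf(2^{\aleph_0})=\aleph_1$ and in a model of $2^{\aleph_0}=\aleph_2$. The
third gives a model of $\CH$ over which no fresh subset of $\aleph_2$ can be
added without collapsing $\aleph_2$ or $\aleph_3$. One construction yields
both models. It uses a supercompact cardinal with an inaccessible, instead of
a $2$-Mahlo, cardinal above it.
\end{abstract}
\maketitle

\section{Introduction}

Write $\Add(\mu,1)$ for the forcing that adds one Cohen subset to $\mu$.
Under $\CH$, all $\aleph_1$-closed forcing notions of size continuum are
equivalent to $\Add(\aleph_1,1)$, and in 1978 Williams asked whether this
property characterizes $\CH$. Golshani and Shelah \cite{GS} showed that it
does not, with a singular continuum and also with a regular one. We reprove
the three main theorems of their paper.

\begin{theorem}\label{thm1}
If $2^{\aleph_0}$ has cofinality $\aleph_1$, then every $\aleph_1$-closed
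forcing notion with at most $2^{\aleph_0}$ conditions is equivalent to
$\Add(\aleph_1,1)$.
\end{theorem}

In \cite{GS}, the cardinal $\lambda$ of the next two theorems is required to
be $2$-Mahlo.

\begin{theorem}\label{thm2}
Let $\kappa$ be supercompact and let $\lambda>\kappa$ be inaccessible. Some
generic extension satisfies:
\begin{enumerate}
\item[(a)] $2^{\aleph_0}=\kappa=\aleph_2$ and $2^{\aleph_1}=\lambda=\aleph_3$;
\item[(b)] every $\aleph_1$-closed forcing notion with at most $\aleph_2$
conditions collapses $\aleph_2$ to $\aleph_1$ and is equivalent to
$\Add(\aleph_1,1)$.
\end{enumerate}
\end{theorem}

A subset of a cardinal is \emph{fresh} if it is new while none of its proper
initial segments is new.

\begin{theorem}\label{thm3}
Let $\kappa$ be supercompact and let $\lambda>\kappa$ be inaccessible. Some
generic extension satisfies:
\begin{enumerate}
\item[(a)] $2^{\aleph_0}=\aleph_1$, $\kappa=\aleph_2$ and
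$2^{\aleph_1}=\lambda=\aleph_3$;
\item[(b)] any forcing that adds a fresh subset of $\aleph_2$ collapses one of
$\aleph_2$ and $\aleph_3$.
\end{enumerate}
\end{theorem}

Our proof of Theorem \ref{thm1} shortens known arguments and involves no new
method. It combines the dense sets of \cite[Section 2]{GS}, the counting
argument of Golshani and Hayut \cite[Lemma 3.3]{GH1}, and the last step of the
base tree construction of \cite{BPS,BDH}.

The main simplification is in Theorems \ref{thm2} and \ref{thm3}. The
construction in \cite{GS} iterates three kinds of forcing over a model in
which $\kappa$ is indestructible, and treats one tree at a time. Its analysis
uses term forcing, a branch preservation lemma and the base tree theorem, and
it refers to \cite{GH2} for the chain condition argument. We use none of
these (see also Remark \ref{easton}). Each stage of our forcing ranks and
colours \emph{all} current names for subsets of $\kappa$, subject to one rule:
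if two names get the same colour, their common initial segment is an initial
segment of a name of smaller rank. This rule excludes fresh subsets of $\kappa$
directly, and the ranks and colours also do all the collapsing. Apart from
textbook facts, we quote only the existence of a Laver function.

Several ideas are borrowed. The rule is a variant of Baumgartner's way of
specializing trees that have branches \cite{Ba}, and the link between special
trees and fresh sets is due to Todorcevic \cite{To}. Colouring names before
the Cohen reals are added comes from \cite{GH2,GS}. We preserve $\kappa$ by
the splitting method of Laver and Shelah \cite{LS}, carried out with Magidor's
models \cite{Ma} and Mitchell's strongly generic conditions \cite{Mi}.
Iterations with side conditions go back to \cite{AM,Ne}. The closest earlier
forms of the preservation argument are those of Ben-Neria and Gilton \cite{BG}
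and of Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen \cite{BKMV}, which
also work with residues. Mohammadpour and Veli\v{c}kovi\'c \cite{MV} use
Magidor models as side conditions to obtain a relative of
Theorem \ref{thm3}(b) in which $\CH$ fails.

Section \ref{singular} contains the proof of Theorem \ref{thm1}. The forcing
is defined and analysed in Section \ref{forcing}, and Theorems \ref{thm2} and
\ref{thm3} are deduced in Section \ref{regular}.

As in \cite{GS}, the forcing notions in Theorems \ref{thm1} and \ref{thm2} and
in Section \ref{singular} are understood to be separative and non-trivial
(atomless). We write $\cont=2^{\aleph_0}$, and $\PP\simeq\QQ$ means that the
Boolean completions are isomorphic. Stronger conditions are smaller, and a set
of conditions is \emph{open} if it is closed downwards.

\section{Williams' question when the continuum has cofinality $\aleph_1$}
\label{singular}

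An $\aleph_1$-closed forcing notion has an antichain of size $\cont$ below
each condition: split the condition along a binary tree of height $\omega$ and
take lower bounds of the branches. The next lemma serves for both
Theorem \ref{thm1} and Theorem \ref{thm2}.

\begin{lemma}\label{criterion}
Let $\RR$ be $\aleph_1$-closed with $|\RR|\le\cont$, and suppose that every
condition forces $\tau:\omega_1\to V$ to be a function outside $V$. Then
$\RR\simeq\Col(\aleph_1,\cont)\simeq\Add(\aleph_1,1)$.
\end{lemma}

\begin{proof}
Every condition has two extensions that force different values for some
$\tau(j)$. Given $p\in\RR$, build a binary tree of such extensions below $p$,
and take $i<\omega_1$ above all the coordinates $j$ used. Each branch has a
lower bound deciding $\tau\rest i$, so $\tau\rest i$ has $\cont$ possible
values below $p$. Since $|\RR|\le\cont$, we can recursively choose
\emph{distinct} countable sequences $s_p$, for $p\in\RR$, and conditions
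$q_p\le p$ forcing $s_p\subseteq\tau$. For each $i<\omega_1$ the set
$\{q_p:\dom(s_p)=i\}$ is an antichain. Extend it to a maximal antichain $B_i$.
Then $\bigcup_iB_i$ is dense.

By recursion on $i<\omega_1$, for $t\in{}^i\cont$ consider the conditions that
lie below a member of $B_i$ and below $r_{t\rest(j+1)}$ for all $j<i$. They
form a nonempty open set. Let
$\langle r_{t^\frown\alpha}:\alpha<\cont\rangle$ list, without repetition, a
maximal antichain of this set. By induction and $\aleph_1$-closure,
$\{r_t:t\in{}^{i+1}\cont\}$ is a maximal antichain of $\RR$ refining $B_i$.
Hence $t\mapsto r_t$ is a dense embedding into $\RR$ of a dense subset of
$\Col(\aleph_1,\cont)$. This gives the first equivalence, and the second is
the case $\RR=\Add(\aleph_1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write the forcing as $\bigcup_{i<\omega_1}R_i$ with $|R_i|<\cont$, and let
$D_i$ be the set of conditions with no extension in $R_i$. Every antichain of
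size $\cont$ meets $D_i$, so $D_i$ is dense. Let $\tau(i)$ name a member of
$D_i$ in the generic filter. If $q$ forced $\tau=\check t$, then
$q\le t(i)\in D_i$ for all $i$ by separativity, and $q$ would belong to no
$R_i$. So Lemma \ref{criterion} applies.
\end{proof}

\section{Colouring the subsets of $\kappa$}\label{forcing}

Let $\kappa$ be supercompact, let $\lambda>\kappa$ be inaccessible, and let
$\theta>2^\lambda$ be regular. Fix $\nu\in\{0,\kappa\}$ and let $\CC$ consist
of the finite partial functions from $\nu$ to $2$. Theorem \ref{thm2} will use
$\nu=\kappa$. Theorem \ref{thm3} will use $\nu=0$, for which $\CC$ is trivial.

\subsection{The forcing and its first properties}

We begin with a supply of elementary submodels and a bound on their size.

\begin{lemma}\label{models}
There is $\ell:\kappa\to\kappa$, with each $\ell(\alpha)$ an infinite cardinal
$\ge|\alpha|$, such that every element of $H(\theta)$ belongs to some
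$M\prec H(\theta)$ with the following properties:
\begin{enumerate}
\item[(M1)] $\delta=M\cap\kappa$ is a regular uncountable cardinal below
$\kappa$, and $|M\cap V_\lambda|\le\ell(\delta)$;
\item[(M2)] every subset of $M\cap V_\lambda$ of size $<\delta$ belongs to $M$;
\item[(M3)] every subset of $M\cap V_\lambda$ equals $A\cap M$ for some
$A\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{La} there is $L:\kappa\to V_\kappa$ such that, for every set $x$ and
cardinal $\chi$, some elementary $j:V\to N$ with critical point $\kappa$ has
$j(\kappa)>\chi$, ${}^\chi N\subseteq N$ and $j(L)(\kappa)=x$. Put
$\ell(\alpha)=\aleph_0+|\alpha|+|L(\alpha)|$, and take $j$ for $x=\lambda$ and
$\chi=|H(\theta)|$. In $N$, the model $j[H(\theta)]\prec j(H(\theta))$
satisfies (M1)--(M3) for $j(\kappa),j(\lambda),j(\ell)$, with $\delta=\kappa$.
Indeed $|j[V_\lambda]|=\lambda=j(\ell)(\kappa)$, and for $A\subseteq V_\lambda$
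we have $j[A]=j(A)\cap j[H(\theta)]$, with $j[A]=j(A)$ if $|A|<\kappa$. Now use
the elementarity of $j$.
\end{proof}

For $x,y\subseteq\kappa$ let $\Delta(x,y)$ be the first ordinal at which $x$
and $y$ differ, with $\Delta(x,x)=\kappa$. Say that $z$ \emph{covers} $x,y$ if
$\Delta(z,y)\ge\Delta(x,y)$, that is, if $z$ begins with the common initial
segment of $x$ and $y$.

\begin{definition}\label{def}
We define $\PP_\eta$ by recursion on $\eta\le\lambda$. For $\xi<\eta$ let
$\QQ_\xi=\PP_\xi\times\CC$, and let $X_\xi$ be the power set of
$\kappa\times\QQ_\xi$. We regard $x\in X_\xi$ as the $\QQ_\xi$-name for the set
of $\beta$ such that $(\beta,u)\in x$ for some $u$ in the generic filter.
A condition in $\PP_\eta$ is a pair $p=(f_p,h_p)$ such that:
\begin{enumerate}
\item $f_p$ is a countable partial function from
$\{(\xi,x):\xi<\eta,\ x\in X_\xi\}$ to $\omega_1$.
\item $h_p$ is a partial function on $\eta\times\kappa$. Each value
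$h_p(\xi,\alpha)$ is a subset of $X_\xi$ of size at most $\ell(\alpha)$, and
$h_p(\xi,\alpha)\subseteq h_p(\xi,\alpha')$ whenever $\alpha<\alpha'$ and both
are defined.
\item The set $\{\xi:(\xi,\alpha)\in\dom(h_p)\}$ has size at most
$\ell(\alpha)$ for every $\alpha$, and is empty for all but countably many
$\alpha$.
\item If $x\ne y$ and $f_p(\xi,x)=f_p(\xi,y)$, then $(p\rest\xi,\emptyset)$
forces in $\QQ_\xi$ that $x,y$ are covered by one of the names in
\[
\bigcup\{h_p(\xi,\alpha):(\xi,\alpha)\in\dom(h_p)\text{ and }
x,y\notin h_p(\xi,\alpha)\}.
\]
\end{enumerate}
Here $p\rest\xi$ is the restriction of both functions to arguments with first
coordinate below $\xi$. It belongs to $\PP_\xi$ by induction on $\xi$. Unions,
intersections and inclusions of conditions are taken coordinatewise, and
$q\le p$ means $q\supseteq p$. Let $\PP=\PP_\lambda$.
\end{definition}

We call the values of $f_p$ \emph{colours} and those of $h_p$ \emph{side sets}.
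An instance of (4) that holds for $p$ persists when $p$ is enlarged. In
particular, adding side sets requires checking only (2) and (3).

\begin{lemma}\label{basic}
Let $\xi<\eta\le\lambda$.
\begin{enumerate}
\item[(a)] The union of a countable decreasing sequence in $\PP_\eta$ is a
condition.
\item[(b)] If $p\in\PP_\eta$, $q\in\PP_\xi$ and $q\le p\rest\xi$, then
$p\cup q\in\PP_\eta$. So $\PP_\xi$ is a regular subforcing of $\PP_\eta$.
\item[(c)] $\PP_\xi\in V_\lambda$, $\PP=\bigcup_{\zeta<\lambda}\PP_\zeta$, and
$\PP\times\CC$ is $\lambda$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the persistence of (4). The first two assertions
of (c) hold because $\lambda$ is inaccessible and $|f_p|,|h_p|<\kappa$. Given
$(p_\zeta,a_\zeta)\in\PP\times\CC$ for $\zeta<\lambda$, Fodor's lemma makes
$(p_\zeta\rest\zeta,a_\zeta)$ constant on a stationary set of ordinals of
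cofinality $\kappa$. Take $\zeta<\zeta'$ in this set with
$p_\zeta\in\PP_{\zeta'}$. By (b), the corresponding conditions are compatible.
\end{proof}

\subsection{The cardinal $\kappa$ is preserved}

Fix $M$ and $\delta$ as in Lemma \ref{models}, with
$\kappa,\lambda,\ell\in M$. Members of $M$ of size $<\kappa$ are subsets of
$M$, and $\ell(\alpha)<\delta$ for $\alpha<\delta$. Let $\eta\le\lambda$ belong
to $M$. Call $p\in\PP_\eta$ an \emph{$M$-condition} if
\[
h_p(\xi,\delta)=X_\xi\cap M\quad\text{for all }\xi\in M\cap\eta.
\]
By (M1), these side sets can be added to any condition in $\PP_\eta\cap M$.

The \emph{trace} of an $M$-condition $p$ is $p\cap M$. If
$(\xi,\alpha)\in\dom(h_p)\cap M$, then $h_p(\xi,\alpha)$ is a subset of
$X_\xi\cap M$ of size $<\delta$, so it lies in $M$. Thus the trace is the
restriction of $p$ to arguments in $M$. By (1), (3) and (M2), the trace is
itself an element of $M$. Two $M$-conditions with the same trace are
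\emph{twins}.

\begin{lemma}\label{main}
Let $p^0,p^1\in\PP_\eta$ be twins, and let $D\in M$ be an open subset of
$\PP_\eta$ with $p^0\in D$. Then $p^1$ is compatible with a member of $D\cap M$.
\end{lemma}

The proof is by induction on $\eta\in M$. In the next two claims
$\xi\in M\cap\eta$, so the lemma is available for $\PP_\xi$. We call
$(p,a)\in\QQ_\xi$ an $M$-condition if $p$ is one, and its trace is
$(p\cap M,a\rest\delta)$. In either forcing, a \emph{residue} of $u$ is a
condition $s\in M$ all of whose extensions in $M$ are compatible with $u$.
Extensions in $M$ of a residue are again residues.

\begin{claim}\label{residues}
The following hold in $\QQ_\xi$.
\begin{enumerate}
\item[(a)] Twins have a common residue.
\item[(b)] An $M$-condition below $s\in M$ has a residue below $s$.
\item[(c)] Two $M$-conditions with a common residue can be extended to twins.
\end{enumerate}
\end{claim}

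\begin{proof}
A pair $(r,b)\in M$ is a residue of $(p,a)$ exactly when $r$ is a residue of
$p$ and $b\supseteq a\rest\delta$. So it suffices to argue in $\PP_\xi$; for
(c), one then adds $b$ to both Cohen parts.

Let $p$ be an $M$-condition. By (M3) there is $E\in M$, $E\subseteq\PP_\xi$,
such that $E\cap M$ is the set of conditions in $M$ incompatible with $p$. Let
$R(p)\in M$ be the open set of conditions with no extension in $E$. By
elementarity, $E$ is open and $R(p)\cap M$ is the set of residues of $p$.
Moreover $p\in R(p)$. For if $p'\le p$ were in $E$, then Lemma \ref{main} for
the twins $p',p'$ would make $p$ compatible with a member of $E\cap M$.

(a) For twins $p^0,p^1$, Lemma \ref{main} makes $p^1$ compatible with a member
of $R(p^0)$. So $R(p^0)\cap R(p^1)$ is nonempty, and therefore meets $M$.

(b) If $p\le s$, the set $\{r\in R(p):r\le s,\ r\supseteq p\cap M\}$ belongs to
$M$ and contains $p$, so it meets $M$. Thus the residue can even be chosen to
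include the trace of $p$.

(c) Let $s$ be a common residue. Replace the first condition by a common
extension of it and $s$, and choose a residue $s'\le s$ of this extension that
includes its trace. Then $s'$ is a common residue of the new pair. Do the same
with the second condition and $s'$, and alternate $\omega$ times. Each trace is
absorbed by the other side, so the two unions are twins.
\end{proof}

By (b), every extension of an $M$-condition has a residue, so $M$-conditions
are $(M,\QQ_\xi)$-generic. Also by (b), if $s$ is a common residue of two
$M$-conditions and one of them is extended below $s$, then the new pair has a
common residue below $s$.

\begin{claim}\label{split}
Let $u^0,u^1\in\QQ_\xi$ be twins and let $x,y\in X_\xi$. There are twins
$v^0\le u^0$ and $v^1\le u^1$, a name $z\in X_\xi\cap M$ and $\beta\le\delta$
such that:
\begin{enumerate}
\item[(i)] $v^1\Vdash y\cap\beta=z\cap\beta$;
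\item[(ii)] if $\beta<\delta$, then $v^0$ decides ``$\beta\in x$'' and $v^1$
decides ``$\beta\in y$'', with opposite truth values.
\end{enumerate}
\end{claim}

\begin{proof}
By Claim \ref{residues}(c), it is enough that $v^0,v^1$ have a common residue.
Let $s$ be a common residue of $u^0,u^1$. By (M3) there is $z\in X_\xi\cap M$
such that, for $\beta<\delta$ and $t\in\QQ_\xi\cap M$,
\[
(\beta,t)\in z\iff
\text{every common extension of $t$ and $u^1$ forces }\beta\in y.
\]
As $u^1$ is $(M,\QQ_\xi)$-generic, it forces that each member of $z\cap\delta$
is put there by some $t\in M$. So it forces $z\cap\delta\subseteq y$. Let
$\beta\le\delta$ be largest such that all common extensions of $u^1$ and $s$
force $y\cap\beta=z\cap\beta$. If $\beta=\delta$, take $v^0=u^0$ and any
$v^1\le u^1,s$.

Otherwise some $v\le u^1,s$ forces $\beta\in y\setminus z$. Extend $u^0$, below
a residue of $v$ that extends $s$, to a condition $v^0$ deciding
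``$\beta\in x$''. Let $t\le s$ be a common residue of $v^0$ and $v$. If
$v^0\Vdash\beta\notin x$, take $v^1=v$. Suppose that $v^0\Vdash\beta\in x$.
Since $t$ is compatible with $v$, we have $(\beta,t)\notin z$. So some
$v^1\le t,u^1$ forces $\beta\notin y$, and this $v^1$ works.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
We strengthen the twins, copy $p^0$ into $M$, and show that the union of the
copy and $p^1$ is a condition.

\emph{Strengthening.}
A \emph{task} is a tuple $(\xi,x,y,a^0,a^1)$ where $\xi\in M\cap\eta$,
$x,y\in X_\xi$, and $a^0,a^1\in\CC$ satisfy $a^0\rest\delta=a^1\rest\delta$.
The twins $p^0,p^1$ \emph{solve} it if there are $b^i\le a^i$ with
$b^0\rest\delta=b^1\rest\delta$, ordinals $\alpha<\delta$ and $\beta\le\delta$,
and $z\in h_{p^0}(\xi,\alpha)$, such that (i) and (ii) hold for
$v^i=(p^i\rest\xi,b^i)$.

Any twins extend to twins solving a given task. Indeed, apply
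Claim \ref{split} to the conditions $(p^i\rest\xi,a^i)$, and use
Lemma \ref{basic}(b) to return to $\PP_\eta$. It remains to put $z$ into a side
set. The set $B=\{z\}\cup\bigcup_{\gamma<\delta}h_{p^0}(\xi,\gamma)$ is a subset
of $X_\xi\cap M$ of size $<\delta$. For a large enough $\alpha<\delta$, add the
value $B$ at $(\xi,\alpha)$ to both $h_{p^0}$ and $h_{p^1}$.

A solved task stays solved when the twins are extended, and $D$ is open.
Closing off in $\omega$ steps, we may therefore assume that there is a
countable $S\subseteq\nu$ with the following property: every task with
$(\xi,x)\in\dom(f_{p^0})$, $(\xi,y)\in\dom(f_{p^1})$ and
$\dom(a^0),\dom(a^1)\subseteq S$ is solved, with
$\dom(b^0),\dom(b^1)\subseteq S$. Fix witnesses for these countably many tasks.

\emph{Copying.}
The structure
$\mathfrak A=(V_\lambda,\in,D,\langle\QQ_\xi:\xi<\lambda\rangle)$ belongs to
$M$. Take a countable $Z\prec\mathfrak A$ containing $p^0$, $p^1$, their trace,
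$S$ and all the witnesses. There is an elementary embedding
$\pi:Z\to\mathfrak A$ with range contained in $M$ that fixes $Z\cap M$
pointwise. To see this, enumerate $Z$ as $\langle w_n:n<\omega\rangle$. By
(M2), $M$ contains the type of this sequence in $\mathfrak A$ and the partial
sequence $\langle w_n:w_n\in M\rangle$. So $M$ contains a sequence of the same
type that extends the partial one.

If $\pi(w)\in Z$, then $\pi(\pi(w))=\pi(w)$, and so $\pi(w)=w$. Hence
$S\cap\pi[S]=S\cap\delta$. Put $q=\pi(p^0)$. Then $q\in D\cap M$, $q$ includes
the common trace, and $\dom(f_q)=\pi[\dom(f_{p^0})]$ because $f_{p^0}$ is
countable.

\emph{Amalgamating.}
Let $r=q\cup p^1$. All arguments of $q$ lie in $M$, and on arguments in $M$ the
condition $p^1$ is included in $q$. So $r$ is a pair of functions, and it
satisfies (1) and (3). Clause (2) holds because every side set
$h_q(\xi,\alpha)$ has $\alpha<\delta$ and is included in
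$X_\xi\cap M=h_{p^1}(\xi,\delta)$.

We check (4) by induction on $\xi$, so we may assume $r\rest\xi\in\PP_\xi$. By
persistence, we need only consider
$(\xi,x')\in\dom(f_q)\setminus\dom(f_{p^1})$ and
$(\xi,y)\in\dom(f_{p^1})\setminus\dom(f_q)$. Here $\xi\in Z\cap M$, so
$x'=\pi(x)$ for some $(\xi,x)\in\dom(f_{p^0})$. Neither $x$ nor $y$ is in $M$,
since both $q$ and $p^1$ include the trace.

Given $a\in\CC$, put $a^0=(a\circ\pi)\rest S$ and $a^1=a\rest S$. Then
$(\xi,x,y,a^0,a^1)$ is one of the solved tasks. Let $b^0,b^1,\alpha,\beta,z$ be
its witnesses. Since $S\cap\pi[S]=S\cap\delta$, the union
$c=a\cup\pi(b^0)\cup b^1$ belongs to $\CC$. The side set
$h_{p^0}(\xi,\alpha)=h_r(\xi,\alpha)$ contains $z$. It is a subset of $M$, so
it omits $x$ and $y$. It belongs to $Z\cap M$, so it is fixed by $\pi$ and
omits $x'$ too. As $a$ was arbitrary, it remains to see that $(r\rest\xi,c)$
forces $z$ to cover $x',y$. By (i), it forces $\Delta(z,y)\ge\beta$.

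If $\beta<\delta$, then $(q\rest\xi,\pi(b^0))$ decides ``$\beta\in x'$'' in the
same way as $(p^0\rest\xi,b^0)$ decides ``$\beta\in x$''. By (ii),
$(r\rest\xi,c)$ forces $\Delta(x',y)\le\beta$, as required.

If $\beta=\delta$, recall that $(r\rest\xi,c)$ is $(M,\QQ_\xi)$-generic and
$x',z\in M$. So it forces that $x'=z$ or $\Delta(x',z)<\delta$. In the first
case $z$ covers $x',y$ trivially, and in the second
$\Delta(x',y)<\delta\le\Delta(z,y)$.
\end{proof}

\subsection{The generic extension}

Let $G\times H$ be $\PP\times\CC$-generic, let $W=V[G\times H]$, and let
$(f,h)=\bigcup G$. Given $\xi<\lambda$ and $x\in X_\xi$, any condition that has
not coloured $(\xi,x)$ can give it an unused colour. It can also put $x$ into a
side set at $(\xi,\alpha)$ for a large $\alpha$. So $f(\xi,x)$ is defined, and
so is the \emph{$\xi$-rank} of $x$, the least $\alpha$ with
$x\in h(\xi,\alpha)$. Write $\bar x$ for the value of the name $x$. The sets
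$X_\xi$ increase with $\xi$, and by Lemma \ref{basic}(c) every subset of
$\kappa$ in $W$ is $\bar x$ for some $x\in\bigcup_{\xi<\lambda}X_\xi$.

\begin{lemma}\label{cardinals}
In $W$ we have $\kappa=\aleph_2$ and $\lambda=\aleph_3=2^{\aleph_2}$. The
continuum is $\aleph_1$ if $\nu=0$, and $\aleph_2$ if $\nu=\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, $\PP$ adds no countable sequences and preserves
$\lambda$. Suppose that $p$ forces $\tau:\mu\to\kappa$, where $\mu<\kappa$.
Take $M$ as above with $p,\tau,\mu\in M$, and extend $p$ to an $M$-condition.
By Lemma \ref{main} with $\eta=\lambda$ and $p^0=p^1$, this extension is
$(M,\PP)$-generic, so it forces $\tau[\mu]\subseteq\delta$. Thus $\kappa$ stays
regular.

Let $\mu<\kappa$ be a cardinal and let $p\in\PP_\xi$. Extend $p$ by the side
sets $\emptyset$ at $(\xi,\mu)$ and $B$ at $(\xi,\mu+1)$, where
$B\subseteq X_\xi$ has size $\mu$. Below this condition, a side set at stage
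$\xi$ that omits a member of $B$ is empty. By (4), $f(\xi,\cdot)$ is then
injective on $B$. Hence $\kappa=\aleph_2$ and $\CH$ holds in $V[G]$. Each
$X_\xi$ has size at least $|\xi|$ and is the union of at most $\kappa$ side
sets, so $\lambda=\kappa^+$ in $V[G]$.

Finally, $\CC$ is c.c.c.\ and adds $\nu$ Cohen reals,
$\kappa^{\aleph_0}=\kappa$ in $V[G]$, and $|\bigcup_\xi X_\xi|=\lambda$.
\end{proof}

\begin{lemma}\label{fresh}
A generic extension of $W$ in which $\kappa$ and $\lambda$ are cardinals
contains no subset of $\kappa$ that is fresh over $W$.
\end{lemma}

\begin{proof}
Work in such an extension. There $\kappa$ and $\lambda$ are successor
cardinals, hence regular. Suppose that $b\subseteq\kappa$ is fresh. Since
$\lambda$ is regular, a single $X_\xi$ contains names for all proper initial
segments of $b$. For $\beta<\kappa$ choose $x_\beta\in X_\xi$ of least
$\xi$-rank such that $\Delta(\bar x_\beta,b)\ge\beta$. As $b\notin W$, we have
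$\Delta(\bar x_\beta,b)<\kappa$. So there is $I\subseteq\kappa$ of size
$\kappa$ such that $\Delta(\bar x_\beta,b)<\gamma$ for all $\beta<\gamma$ in
$I$.

There are fewer than $\kappa$ colours, so $f(\xi,x_\beta)=f(\xi,x_\gamma)$ for
some $\beta<\gamma$ in $I$. These two names are distinct, and
$\Delta(\bar x_\beta,\bar x_\gamma)\ge\beta$. By (4), there is $z\in X_\xi$ of
smaller $\xi$-rank than $x_\beta$ such that $\bar z$ covers
$\bar x_\beta,\bar x_\gamma$. Then $\Delta(\bar z,b)\ge\beta$, contrary to the
choice of $x_\beta$.
\end{proof}

\section{Fresh subsets of $\aleph_2$, and Williams' question when the
continuum is $\aleph_2$}\label{regular}

For both values of $\nu$ we have $2^{\aleph_1}=\aleph_3$ in $W$. Otherwise
$2^{\aleph_1}=\aleph_2$ by Lemma \ref{cardinals}, and $\Add(\aleph_2,1)$ would
add a fresh subset of $\aleph_2$ while preserving cardinals, against
Lemma \ref{fresh}. With Lemma \ref{cardinals}, this gives part (a) of both
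theorems.

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\nu=0$. Part (b) is Lemma \ref{fresh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\nu=\kappa$. Let $\RR\in W$ be $\aleph_1$-closed, with underlying set
contained in $\kappa$, and let $K$ be $\RR$-generic over $W$. Then $K\notin W$,
and $\lambda$ is a cardinal in $W[K]$. If $W[K]$ had no new function
$\omega_1\to W$, then $\kappa$ would remain a cardinal and $K$ would be a fresh
subset of $\kappa$, against Lemma \ref{fresh}. So every condition forces that
such a function is added. By Lemma \ref{criterion},
$\RR\simeq\Col(\aleph_1,\aleph_2)\simeq\Add(\aleph_1,1)$.
\end{proof}

\begin{remark}\label{easton}
The side sets cannot be replaced by a $\kappa$-closed factor. Suppose that
$W'\supseteq V$ lies inside an extension of $V$ by a $\kappa$-closed forcing
followed by a $\kappa$-c.c.\ one. The tree $({}^{<\kappa}2)^V$ is still
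$\kappa$-closed after the first step. By Easton's lemma it is
${<}\kappa$-distributive after the second, and therefore also in $W'$. Having
size $\kappa$, it adds a fresh subset of $\kappa$ to $W'$ and collapses no
cardinal. A factorization of this kind is used to preserve $\kappa$ in
\cite[Subsection 5.2]{GS}, and \cite[Section 6]{GS} appeals to the same
argument, so that step appears to need amendment. The proofs above do not
depend on it.
\end{remark}

\end{document}
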